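\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\newcommand{\proof}[1][Proof]{\par\medskip\noindent\emph{#1. }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent\emph{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{\bf Lie supplements and\\ locally contractible coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof that a locally contractible coset space $X$ of a
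locally compact group $G$ is a manifold, and that $G$ is a Lie group when
$X$ is connected and the action is faithful. One argument covers both compact
and noncompact groups: a contraction of a single small orbit forces a
connected Lie group to act transitively on a component of $X$.
\end{abstract}

\section{Introduction}

Szenthe \cite{Sz} asserted in 1974 that a locally compact group $G$ with
$G/G^\circ$ compact must be a Lie group if it acts faithfully and
transitively on a locally compact, locally contractible space. One of his
lemmas turned out to be false. The assertion was then established by Hofmann
and Kramer \cite{HK}, and independently by Antonyan and Dobrowolski \cite{AD}
and by George Michael. This note gives a short proof which needs no structure
theory beyond the approximation of locally compact groups by Lie groups.
Earlier work is discussed in the final section. We prove the result in the
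following form.

\medskip\noindent\textbf{Theorem A}
{\em Let $K$ be a closed subgroup of a locally compact group $G$. Assume that
some nonempty open subset of $X=G/K$ is contractible in $X$.
\begin{enumerate}
\item[\rm(i)] The space $X$ is a manifold. Its components are open, and each
is homeomorphic to a coset space of a connected Lie group.
\item[\rm(ii)] Let $R=\bigcap_{g\in G}gKg^{-1}$ be the kernel of the action.
If $X$ has finitely many components, then $G/R$ is a Lie group. This applies
whenever $X$ is connected or $G/G^\circ$ is compact.
\end{enumerate}}

\noindent
This contains both main theorems of \cite{HK}. Their Theorem~A is the case
where $G$ is compact, so that $X$ is a closed manifold and $G/R$ a compact
Lie group. Their Theorem~B is the case where $X$ is locally contractible.
The key to our proof is the next statement.

\medskip\noindent\textbf{Theorem B}
{\em Let $N$ be a compact normal subgroup of a locally compact group $H$.
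Let $L$ be a connected Lie group and $\phi:L\to H$ a homomorphism with
$H=\phi(L)N$. If $Y$ is a coset space of $H$ and some $N$-orbit is
contractible in $Y$, then $L$ acts transitively on $Y$ via $\phi$.}

\medskip\noindent
We call such a pair $(L,\phi)$ a \emph{Lie supplement} of $N$. The image
$\phi(L)$ need not be closed. The proof of Theorem~A is complete at the end
of Section~4. The splitting theorem \cite[Theorem~C]{HK} plays no role in it,
but we recover that theorem as a by-product in Section~5.

\medskip\noindent\textbf{Conventions and Terminology}
Spaces are Hausdorff; maps, actions and homomorphisms of topological groups
are continuous. Lie groups and manifolds have finite dimension, but may have
uncountably many components. We write $G^\circ$ for the identity component of
$G$, and $G_x$ for the stabilizer of a point $x$. A \emph{coset space} is a
quotient by a closed subgroup. We use freely that the product of a compact
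normal subgroup and a closed subgroup is a closed subgroup.

A subset $A\subseteq X$ is \emph{contractible in $X$} if there is a homotopy
$h_t:A\to X$, $0\le t\le1$, from the inclusion $h_0$ to a constant map $h_1$.
A space is \emph{locally contractible} if each neighborhood $V$ of each point
contains a neighborhood of that point which is contractible in $V$.

For a locally compact group $H$, let $\cN(H)$ be the set of compact normal
subgroups $M$ for which $H/M$ is a Lie group. We say that $H$ is
\emph{pro-Lie} if every identity neighborhood contains a member of $\cN(H)$.
This property passes to open subgroups.

\section{Deformations of compact coset spaces}

We first list the results that we quote. The only deep one is the following;
see \cite[\S4.6]{MZ}.

\begin{Thm}[Peter--Weyl, Gleason--Yamabe]\label{GY}
Every compact group is pro-Lie. Every locally compact group has an open
pro-Lie subgroup.
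\end{Thm}

\begin{Num}\label{Small}
Let $H$ be pro-Lie. Since Lie groups have no small subgroups, for each
$M\in\cN(H)$ there is an identity neighborhood $U_M\subseteq H$ such that
\[
\text{every subgroup contained in $U_M$ is contained in $M$.}
\]
A member of $\cN(H)$ inside $U_M\cap U_{M'}$ lies in $M\cap M'$. So $\cN(H)$
is a filter basis converging to $1$, and $H$ embeds as a topological group in
$\varprojlim H/M$. A compatible family of cosets is a filter basis of compact
sets and has a common point. Hence $H=\varprojlim H/M$.
\end{Num}

\begin{Num}\label{Facts}
Besides Haar measure on compact groups and the correspondence between Lie
groups and Lie algebras, we use four textbook facts.
\begin{enumerate}
\item[(a)] If $P\subseteq Q$ are closed subgroups of a second countable Lie
group $L$, then $L/P\to L/Q$ is a locally trivial bundle of smooth manifolds.
It therefore has the homotopy lifting property for all spaces. See
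\cite[3.58]{Wa} and \cite[XX.4.2]{Du}.
\item[(b)] If a connected Lie group $L$ acts transitively on a locally compact
space $Y$, then $L/L_y\to Y$ is a homeomorphism for each $y\in Y$. See
\cite[Theorem~II.3.2]{He}.
\item[(c)] A closed smooth manifold embeds in some $\RR^n$ as a retract of an
open set. See \cite[Corollary~A.9]{Ha}.
\item[(d)] A self-map of a closed manifold which is homotopic to the identity
is onto. Indeed, it maps each component to itself with degree $1$ modulo $2$.
See \cite[\S3.3]{Ha}.
\end{enumerate}
\end{Num}

Madison and Mostert extended (d) to coset spaces of compact groups; see
\cite{Ma} and \cite[2.11]{HK}. We deduce their result directly from (d) by
averaging.

\begin{Lem}\label{Onto}
Let $F=G/K$ be a coset space of a compact group $G$, and let $f_t:F\to F$ be
a homotopy with $f_0=\id_F$. Then $f_1$ is onto.
\end{Lem}

\proof
For $M\in\cN(G)$, the space $F_M=G/MK$ of $M$-orbits in $F$ is a coset space
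of the compact Lie group $G/M$, and so a closed smooth manifold.

Suppose that $z\in F$ lies outside the compact set $f_1(F)$. Choose
$P\in\cN(G)$ with $Pz\cap f_1(F)=\varnothing$. Let $p:F\to F_P$ be the
projection and put $u_t=p\circ f_t$. Then $u_1$ omits the value $p(z)$.

By \ref{Facts}(c) we may assume that $F_P\subseteq\RR^n$, with a retraction
$r$ of an open neighborhood onto $F_P$. Choose $\varepsilon>0$ so small that
$r$ is defined on the $\varepsilon$-neighborhood of $F_P$ and omits the value
$p(z)$ on the $\varepsilon$-neighborhood of $u_1(F)$. Since $F\times[0,1]$ is
compact, there is $M\in\cN(G)$ with $M\subseteq P$ and
\[
|u_t(my)-u_t(y)|<\varepsilon\qquad
\text{for all }m\in M,\ y\in F,\ t\in[0,1].
\]
Using the normalized Haar measure of $M$, we obtain a homotopy
\[
v_t:F_M\to F_P,\qquad v_t(My)=r\Big(\int_M u_t(my)\,dm\Big).
\]
As $u_0=p$ is constant on $M$-orbits, $v_0$ is the natural projection
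$q:F_M\to F_P$. By the choice of $\varepsilon$, the map $v_1$ omits $p(z)$.

By \ref{Facts}(a), applied to $G/M$, there is a homotopy $w_t:F_M\to F_M$ with
$w_0=\id$ and $q\circ w_t=v_t$. By \ref{Facts}(d) the map $w_1$ is onto. Then
so is $v_1=q\circ w_1$, a contradiction.
\qed

\section{Lie supplements in pro-Lie groups}

The next lemma takes the place of Iwasawa's local splitting theorem.

\begin{Lem}\label{Supplement}
Let $H$ be a locally compact pro-Lie group and let $N\in\cN(H)$. If $H/N$ is
connected, then $N$ has a Lie supplement.
\end{Lem}

\proof
Let $M$ range over the members of $\cN(H)$ contained in $N$, and let $\fh_M$
be the Lie algebra of $H/M$. These algebras form an inverse system whose maps
are surjective and commute with the adjoint action of $N$. We regard
$\fh=\varprojlim\fh_M$ as an abstract Lie algebra. Let $\fn$ be the kernel of
$\fh\to\fh_N$. The $M$-component of an element of $\fn$ lies in the Lie
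algebra $\fn_M$ of $N/M$.

The dual spaces $\fh_M^*$ form a direct system with injective maps. Choose a
linear projection of their union onto $\fh_N^*$. Restricting it to each
$\fh_M^*$ and transposing, we get compatible linear maps $s_M:\fh_N\to\fh_M$
with $s_N=\id$. Replace each $s_M$ by
\[
\int_N\Ad(n)\circ s_M\,dn .
\]
The new maps are still compatible, and still $s_N=\id$, because $N$ acts
trivially on $\fh_N$. Together they form a linear section $\fh_N\to\fh$ whose
image $E$ is fixed pointwise by $N$. Differentiating the action of $N/M$ gives
$[\fn_M,s_M(\fh_N)]=0$ for every $M$. Thus
\[
\fh=E\oplus\fn,\qquad [E,\fn]=0,\qquad \dim E<\infty .
\]
It follows that $[E,\fh]=[E,E]$, where brackets of subspaces denote linear
spans. By the Jacobi identity,
\[
[[E,E],\fh]\subseteq[E,[E,\fh]]\subseteq[E,\fh]=[E,E].
\]
Hence $\fl=E+[E,E]$ is a finite dimensional ideal of $\fh$.

Let $L$ be the simply connected Lie group with Lie algebra $\fl$. The
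projections $\fl\to\fh_M$ integrate to unique homomorphisms $L\to H/M$. By
uniqueness these are compatible, so by \ref{Small} they define a homomorphism
$\phi:L\to H$. Since $\fl\to\fh_N$ is onto and $H/N$ is connected, $L\to H/N$
is onto. This says that $H=\phi(L)N$.
\qed

\section{The proofs of Theorems A and B}

\proof[Proof of Theorem B]
Let $F=Nx$ be the given orbit, and let $h_t:F\to Y$ be a homotopy from the
inclusion to a constant map with value $y$. Put $B=H/NH_x$. The projection
$p:Y=H/H_x\to B$ is equivariant, and its fiber over $b=p(x)$ is $F$.

Since $H=\phi(L)N$, the group $L$ is transitive on $B$. By \ref{Facts}(a) and
(b), the map $L\to B$, $\ell\mapsto\ell b$, has the homotopy lifting property.
The homotopy $p\circ h_t$ starts at the constant map with value $b$. So there
is a homotopy $\lambda_t:F\to L$ with
\[
\lambda_0(z)=1\quad\text{and}\quad\lambda_t(z)\,b=p(h_t(z))
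\qquad\text{for all }z\in F.
\]
Define
\[
f_t(z)=\lambda_t(z)^{-1}h_t(z).
\]
Then $p(f_t(z))=b$, so $f_t$ maps $F$ to itself, and $f_0=\id_F$. As $F$ is a
coset space of the compact group $N$, Lemma~\ref{Onto} shows that $f_1$ is
onto. But $f_1(z)=\lambda_1(z)^{-1}y$ lies in the orbit $Ly$. Hence
$F\subseteq Ly$, and therefore $Y=\phi(L)Nx=LF=Ly$.
\qed

\proof[Proof of Theorem A]
Replacing $G$ and $K$ by $G/R$ and $K/R$, we may assume that the action is
faithful. This does not change $X$, and it preserves compactness of
$G/G^\circ$. Let $V\subseteq X$ be a nonempty open set which is contractible
in $X$, and let $x\in V$. By Theorem~\ref{GY} there are an open pro-Lie
subgroup $H\subseteq G$ and a group $N\in\cN(H)$ with $Nx\subseteq V$.
Replacing $H$ by the preimage of $(H/N)^\circ$, we may assume that $H/N$ is
connected. Let $(L,\phi)$ be a Lie supplement of $N$, as provided by
Lemma~\ref{Supplement}.

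\claim{Claim 1. The orbit $Y=Hx$ is an open component of $X$, and
$Y\cong L/L_x$.}
All $H$-orbits in $X$ are open, so $Y$ is open and closed. The orbit map
$H\to Y$ is open, so $Y\cong H/H_x$. A contraction of $Nx$ in $X$ cannot leave
$Y$, because $[0,1]$ is connected. By Theorem~B the connected group $L$ is
transitive on $Y$, and the claim follows from \ref{Facts}(b).

The components of $X$ are the translates of $Y$, so (i) is proved.

\claim{Claim 2. Some $M\in\cN(H)$ acts trivially on $Y$.}
For $M\in\cN(H)$ consider the closed subgroup $S_M=\phi^{-1}(MH_x)$ of $L$.
Under the homeomorphism $Y\cong L/L_x$, the compact set $Mx$ corresponds to
the submanifold $S_M/L_x$. Choose $M$ so that this closed manifold has the
least possible dimension and, subject to this, the least number of components.
If $M'\in\cN(H)$ is contained in $M$, then $M'x$ is a compact submanifold of
$Mx$ of the same dimension. It is thus a union of components of $Mx$, and by
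minimality $M'x=Mx$. Since $M'$ can be arbitrarily small, $Mx=\{x\}$. As $M$
is normal in $H$, it fixes every point of $Y=Hx$.

\claim{Claim 3. Assertion {\rm(ii)} holds.}
Let $g_1Y,\dots,g_kY$ be the components of $X$. Take $M$ from Claim~2 and
$U_M$ from \ref{Small}. A subgroup contained in the identity neighborhood
$U=\bigcap_i g_iU_Mg_i^{-1}$ lies in every $g_iMg_i^{-1}$. It therefore acts
trivially on every $g_iY$, and so it is trivial. But $U$ contains a member of
$\cN(H)$. Hence $H$ is a Lie group, and since $H$ is open, so is $G$.

Finally, the subgroup $\{g\in G\mid gY=Y\}$ contains $H$, so it is open and
contains $G^\circ$. If $G/G^\circ$ is compact, this subgroup has finite index,
and $X$ has finitely many components.
\qed

\section{A by-product: the splitting theorem}

Nothing above depends on this section. It shows that the construction in
Lemma~\ref{Supplement} also yields \cite[Theorem~C]{HK}, a global form of
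results of Iwasawa \cite{Iw} and Glu\v skov \cite{Gl}.

\begin{Thm}
Each identity neighborhood $U$ of a locally compact group $G$ contains a
compact subgroup $M$ with the following property. For some simply connected
Lie group $L'$, the inclusion of $M$ extends to an open homomorphism
$M\times L'\to G$ with discrete kernel.
\end{Thm}

\proof
Choose an open pro-Lie subgroup $H$ and $N\in\cN(H)$ with $N\subseteq U$ and
$H/N$ connected. We keep the notation of the proof of Lemma~\ref{Supplement}.
The ideal $\fl$ is fixed pointwise by $N$. As it has finite dimension, some
projection $\pi:\fh\to\fh_M$ is injective on it. Let $\fa$ be an
$N$-invariant complement of $\pi(\fl)\cap\fn_M$ in $\fn_M$. Then
$\fh_M=\pi(\fl)\oplus\fa$ and $[\fn_M,\fa]\subseteq\fa$.

Construct a linear section $\sigma$ of $\pi$ as before, and make it
$N$-equivariant by passing to $\int_N\Ad(n)\,\sigma\,\Ad(n)^{-1}dn$ in each
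component. Then $M$ fixes the image of $\sigma$ pointwise. Differentiation
gives $[\nu,\sigma\xi]=\sigma[\pi\nu,\xi]$ for $\nu\in\fn$ and $\xi\in\fh_M$,
so $\sigma(\fa)\subseteq\fn$ is a subalgebra. Hence $\fl'=\fl+\sigma(\fa)$ is
a subalgebra, fixed pointwise by $M$, which $\pi$ maps isomorphically onto
$\fh_M$.

Integrating $\fl'$ gives a simply connected Lie group $L'$ and a homomorphism
$\psi:L'\to H$ whose image centralizes $M$. The composite $L'\to H/M$ maps an
open identity neighborhood $W$ homeomorphically onto an open set $W'$. The
homomorphism $(m,\ell)\mapsto m\psi(\ell)$ then maps $M\times W$
homeomorphically onto the preimage of $W'$ in $H$. So it is open and has
discrete kernel.
\qed

\section{A review of earlier work}

Szenthe's argument rested on the claim that, in a coset space of a compact
group, an orbit of a closed normal subgroup must be a point if it is
contractible in the whole space. Antonyan observed that the subgroup
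$\{\pm1\}$ of the circle refutes this; see \cite[\S6]{HK}. Theorem~B is a
correct substitute: such an orbit lies in a single orbit of any Lie
supplement.

The closest predecessor of Theorem~B is \cite[Lemma~3.3]{HK}, and the idea of
using the Madison--Mostert result to prove that a supplement is transitive
comes from there. In that lemma the group is compact and connected, and the
supplement is a closed finite dimensional subgroup, which could still be a
solenoid. Hofmann and Kramer exclude this in their Lemma~3.4, corrected in the
erratum. They then treat disconnected compact groups, and finally pass to
locally compact groups through the splitting theorem. Working with a Lie
supplement, and never taking its closure, makes these further stages
unnecessary. In particular we do not use the structure theory of compact
connected or compact abelian groups, the fibration theorem for non-Lie
quotients, \v Cech cohomology, global cross sections, or Iwasawa's theorems on
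local splitting and on automorphism groups. An input as strong as
Theorem~\ref{GY} is unavoidable, since Theorem~A implies that locally
Euclidean groups are Lie groups.

A variant of the Hofmann--Kramer proof appears in
\cite[10.72--10.93]{HM}. That account, the paper \cite{AD} and the work of
George Michael are cited here as reported in \cite{HK}. We did not have their
texts, and the comparison above is with \cite{HK} and its erratum.

Several of our devices have earlier sources. Pushing a contraction of a fiber
back into the fiber is classical in homotopy theory; compare \cite{SW}.
Antonyan \cite[Proposition~2.4]{An} corrects a contraction of a coset space by
a single lifted path, using Skljarenko's fibration theorem \cite{Sk}. His
argument also shows that the hypothesis of Theorem~A implies local
contractibility, so the contribution of this note is the proof rather than the
weaker hypothesis. The Lie algebra $\fh$ goes back to Lashof \cite{La}, and a
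Lie algebra approach to local splitting is developed by Hofmann and Morris in
\cite{HMIw}. The passage from (i) to (ii) in Theorem~A is in substance known
from \cite{Mo} and \cite[\S6.3]{MZ}; we have proved it by the usual descending
chain argument.

\end{document}
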